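\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of Douba's Theorem on Virtually Unipotent Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a graph manifold with product blocks and one JSJ torus. Douba proved that if $M$ has no nonpositively curved metric, then that torus carries an essential curve whose eigenvalues in every finite-dimensional representation of $\pi_1(M)$ are roots of unity. We give a short proof. The eigenvalues of a representation define a positive semidefinite form on the fundamental group of the torus, and a few lines of computation exhibit a null vector. The argument works over every field, identifies the curve, and extends to any number of JSJ tori.
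\end{abstract}

\maketitle

\section{Introduction}

An invertible matrix over a field is called \emph{virtually unipotent} when each of its eigenvalues, taken in an algebraic closure, is a root of unity. The relations of a group can impose this property on an element, as the following standard observation shows (see \cite[\S1]{Dou21a}).

\begin{remark}\label{det}
Let $x$ be an element of a group acting linearly on a finite-dimensional vector space over an algebraically closed field. The centralizer of $x$ preserves each generalized eigenspace $V_\lambda$ of $x$, and its commutator subgroup acts there with determinant $1$. If $x$ itself belongs to that commutator subgroup, then $\lambda^{\dim V_\lambda}=1$.
\end{remark}

\begin{definition}[\cite{Dou21a}]
We call an element $x$ of a group $\Gamma$ \emph{virtually unipotent} if the matrix $\rho(x)$ is virtually unipotent for all finite-dimensional representations $\rho$ of $\Gamma$, over all fields.
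\end{definition}

Call a manifold \emph{NPC} if it carries a Riemannian metric with sectional curvature at most $0$. Our aim is a simple proof of the main theorem of \cite{Dou21a}.

\begin{theorem}[Douba]\label{main}
Suppose that the JSJ decomposition of a connected closed orientable irreducible $3$-manifold $M$ has a single torus $T$, and that every block has the form $\Sigma\times S^1$ with $\Sigma$ a surface. If $M$ is not NPC, then some nontrivial element of $\pi_1(T)$ is virtually unipotent in $\pi_1(M)$.
\end{theorem}

The original proof starts, as ours does, from a criterion of Buyalo--Kobel'skii \cite{BK95} and Kapovich--Leeb \cite{KL96} that turns the curvature hypothesis into a condition on the gluing matrix. It then solves systems of equations in the eigenvalues and their multiplicities. This takes three separate arguments: a maximum principle, an induction on the number of eigenvalues, and a discriminant estimate. Douba later gave another approach for complex representations, which applies to all non-NPC graph manifolds \cite[Theorem~1.3]{Dou21b}. It uses an action on a product of symmetric spaces and Euclidean buildings, a flat torus theorem for isometries that need not be semisimple, and a construction of Leeb.

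We instead combine the determinants of Remark~\ref{det} into one rational number $\ip{x}{y}$, defined whenever $x$ and $y$ commute. It should be thought of as $\operatorname{tr}(\log\rho(x)\log\rho(y))$. This number is additive in $y$ on the whole centralizer of $x$, and it is also symmetric and positive semidefinite. Once that is known, eigenvalues and multiplicities play no further part, and Theorem~\ref{main} becomes a computation with a quadratic form on $\Z^2$.

Several ingredients are borrowed. Determinants on generalized eigenspaces, and the passage from eigenvalues to a torsion-free abelian group, are used by Button \cite[Theorem~4.5]{But17}, \cite[Theorem~3.2]{But19} and by Douba. The discriminant estimate in \cite{Dou21a} concerns a weighted sum that is a combination of values of our pairing. The computations in Section~\ref{proof} parallel the arguments with translation lengths in \cite{Ger94, BK95, KL96}. Our contribution is to obtain the form that such arguments need directly from the representation, with no action on a space.

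The same pairing handles more than one torus.

\begin{theorem}\label{general}
Let $M$ be a connected closed orientable irreducible $3$-manifold with at least one JSJ torus, all of whose blocks have the form $\Sigma\times S^1$. If $M$ is not NPC, then for some JSJ torus $T$, a nontrivial element of $\pi_1(T)$ is virtually unipotent in $\pi_1(M)$.
\end{theorem}

\begin{remark}
Wise \cite{Wis26} and Wu--Ye \cite{WY26} have recently shown that graph manifold groups are linear. For $M$ as in either theorem, the image of any faithful representation must contain a unipotent matrix of infinite order.
\end{remark}

\subsection*{Organization}
Section~\ref{prelim} sets up notation and establishes the one lemma that we need. Theorem~\ref{main} is proved in Section~\ref{proof}. Section~\ref{metrics} is a supplement: it reproves the published curvature criterion, so that nothing rests on that citation, and proves Theorem~\ref{general}.

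\section{Preliminaries}\label{prelim}

\subsection{Definitions}
Let $M$ be a connected closed oriented irreducible $3$-manifold with one JSJ torus $T$ and product blocks. Put $\Gamma=\pi_1(M)$, based at a point of $T$. We use additive notation for computations inside the subgroup $\pi_1(T)\cong\Z^2$.

Orient the factors of each block $\Sigma\times S^1$ so that the product orientation is that of $M$. Each side of $T$ then provides a basis of $\pi_1(T)$, consisting of the fiber and an oriented boundary circle of the base. Call these bases $(f,z)$ and $(f',z')$, and write
\begin{equation}\label{gluing}
f'=af+bz,\qquad z'=cf+dz.
\end{equation}
The two sides induce opposite orientations on $T$, so $ad-bc=-1$. Also $b\neq0$, since otherwise the fibrations would match along $T$ and $M$ would be Seifert.

A fiber is central in the fundamental group of its block, and the product of the boundary loops of a compact oriented surface is a product of commutators. This gives the following facts, which are all that we use about $\Gamma$.
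\begin{itemize}
\item[(L)] If there is one block (the \emph{loop case}), then the stable letter $t\in\Gamma$ satisfies $tft^{-1}=f'$, and $z\cdot t^{-1}z't$ is a product of commutators of elements that commute with $f$.
\item[(E)] If there are two blocks (the \emph{edge case}), then $z$ is a product of commutators of elements that commute with $f$, and likewise for $z'$ and $f'$.
\end{itemize}

We need only the constructive half of the curvature criterion.

\begin{theorem}[\cite{BK95}; also \cite{KL96} in the edge case]\label{npc}
If $|a-d|<2$ in the loop case, or if $a=d=0$ in the edge case, then $M$ is NPC.\footnote{In the arXiv version of \cite{Dou21a}, the inequality for the loop case is reversed in the statement of the criterion. The proof there uses the form given here.}
\end{theorem}

\subsection{Basic lemma}
In this subsection $\Gamma$ may be any group. Choose a representation $\rho$ of $\Gamma$ on a finite-dimensional vector space $V$ over an algebraically closed field $\F$, and a homomorphism $\ell\colon\F^*\to(\Q,+)$. Let $V_\lambda(x)$ be the generalized $\lambda$-eigenspace of $\rho(x)$. If $y$ commutes with $x$, then $\rho(y)$ preserves $V_\lambda(x)$, and we set
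\[
\ip{x}{y}=\sum_\lambda \ell(\lambda)\,\ell\Bigl(\det\rho(y)\big|_{V_\lambda(x)}\Bigr),
\]
where $\lambda$ runs over the distinct eigenvalues of $\rho(x)$. By a \emph{pairing} on $\Gamma$ we mean a function obtained in this way from some $\rho$ and $\ell$.

\begin{lemma}\label{pairing}
Every pairing has the following properties, for commuting $x,y\in\Gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{hom} The map $\ip{x}{\cdot\,}$ is a homomorphism from the centralizer of $x$ to $\Q$.
\item\label{conj} $\ip{txt^{-1}}{tyt^{-1}}=\ip{x}{y}$ for all $t\in\Gamma$.
\item\label{sym} $\ip{x}{y}=\ip{y}{x}$ and $\ip{x}{x}\geq0$.
\end{enumerate}
Moreover, if $\ip{x}{x}=0$ for every pairing, then $x$ is virtually unipotent.
\end{lemma}

\begin{proof}
Property \ref{hom} holds because $\det$ and $\ell$ are homomorphisms, and \ref{conj} holds because $V_\lambda(txt^{-1})=\rho(t)V_\lambda(x)$. Splitting each $V_\lambda(x)$ into generalized eigenspaces of $\rho(y)$ gives
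\[
\ip{x}{y}=\sum_{\lambda,\mu}\dim\bigl(V_\lambda(x)\cap V_\mu(y)\bigr)\,\ell(\lambda)\,\ell(\mu).
\]
This is symmetric in $x$ and $y$, and for $y=x$ it equals $\sum_\lambda\dim V_\lambda(x)\,\ell(\lambda)^2$. So \ref{sym} holds.

If $x$ is not virtually unipotent, then for some $\rho$, which we may take over an algebraically closed field, $\rho(x)$ has an eigenvalue $\lambda$ of infinite order. As $\Q$ is divisible, the homomorphism $\lambda^k\mapsto k$ extends to a homomorphism $\ell\colon\F^*\to\Q$. The resulting pairing has $\ip{x}{x}>0$.
\end{proof}

By \ref{hom} and \ref{sym}, a pairing restricts to a positive semidefinite symmetric bilinear form on each abelian subgroup.

\section{Proof of Theorem \ref{main}}\label{proof}

Suppose that $M$ is not NPC. By Theorem~\ref{npc}, we have $|a-d|\geq2$ in the loop case and $(a,d)\neq(0,0)$ in the edge case. Theorem~\ref{main} therefore follows from the next two statements. In each proof we fix an arbitrary pairing on $\Gamma$; by Lemma~\ref{pairing}, it is enough to show that the element in question pairs to zero with itself.

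\begin{theorem}\label{loop}
In the loop case, suppose that $|a-d|\geq2$, and let $\varepsilon=\pm1$ be the sign of $a-d$. Then $f'-\varepsilon f$ is nontrivial and virtually unipotent.
\end{theorem}

\begin{proof}
The element is nontrivial because $b\neq0$. By (L) and Lemma~\ref{pairing}\ref{hom},\,\ref{conj},
\[
\ip{f'}{f'}=\ip{f}{f},\qquad \ip{f}{z}+\ip{f'}{z'}=\ip{f}{z\cdot t^{-1}z't}=0.
\]
From \eqref{gluing} and $ad-bc=-1$ we get $bz=f'-af$ and $bz'=f+df'$, so
\begin{equation}\label{identity}
b\bigl(\ip{f}{z}+\ip{f'}{z'}\bigr)=2\ip{f}{f'}-a\ip{f}{f}+d\ip{f'}{f'}.
\end{equation}
Hence $2\ip{f}{f'}=(a-d)\ip{f}{f}$, and
\[
0\leq\ip{f'-\varepsilon f}{f'-\varepsilon f}=\bigl(2-|a-d|\bigr)\ip{f}{f}\leq0.\qedhere
\]
\end{proof}

\begin{theorem}\label{edge}
In the edge case, $f$ is virtually unipotent if $ac\neq0$, and $z$ is virtually unipotent if $d\neq0$. One of these conditions holds unless $a=d=0$.
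\end{theorem}

\begin{proof}
By (E) and Lemma~\ref{pairing}\ref{hom}, we have $\ip{f}{z}=\ip{f'}{z'}=0$. Thus \eqref{gluing} gives
\[
0=\ip{f'}{z'}=ac\ip{f}{f}+bd\ip{z}{z}.
\]
The integers $ad$ and $bc$ are consecutive, so $(ac)(bd)=(ad)(bc)\geq0$. The two summands therefore cannot have opposite signs, and both vanish. As $b\neq0$, this proves the first assertion. Finally, if $d=0$ then $bc=1$, so $ac\neq0$ unless $a=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Theorems~\ref{loop} and \ref{edge} recover the curves found in \cite{Dou21a}. They also recover the observation made there that if $abcd\neq0$ in the edge case, then all of $\pi_1(T)$ is virtually unipotent: every pairing then vanishes identically on $\pi_1(T)$.
\end{remark}

\section{Proof of Theorems \ref{npc} and \ref{general}}\label{metrics}

Both theorems follow from a construction of Leeb \cite{Lee95}, which also appears in \cite{KL96} and \cite[\S3]{Dou21b}. We include the details. In this section $M$ has product blocks and any positive number of JSJ tori.

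\begin{lemma}[Leeb]\label{leeb}
Suppose that an inner product on $H_1(T;\R)$ is given for each JSJ torus $T$. For a block $\Sigma\times S^1$ with fiber $f$, let $z_1,\dots,z_m$ be the oriented boundary circles of $\Sigma$, and let $q_1,\dots,q_m$ be the inner products on the corresponding boundary tori. If, in every block, $q_i(f,f)$ is independent of $i$ and $\sum_i q_i(f,z_i)=0$, then $M$ is NPC.
\end{lemma}

\begin{proof}
Fix a block. Put $\kappa=q_i(f,f)$ and $p_i=q_i(f,z_i)$. Define $L_i>0$ by letting $\kappa L_i^2$ be the Gram determinant $\kappa\,q_i(z_i,z_i)-p_i^2$.

We first give $\Sigma$ a nonpositively curved metric $h$ equal to $dr^2+L_i^2\,ds^2$ on a collar of $z_i$, where $s\in\R/\Z$ parametrizes $z_i$. The surface is not a disk, since JSJ tori are incompressible. If it is an annulus, then both ends of the block lie on the same torus, by minimality of the JSJ collection. A Gram determinant is the same in all integral bases, so $L_1=L_2$ and we take a flat cylinder. Otherwise, the interior of $\Sigma$ has a complete hyperbolic metric whose ends are cusps $dr^2+e^{-2r}ds^2$, $r\geq r_0$. For a small $\delta>0$, replace $e^{-r}$ in the $i$th cusp by a smooth convex function $\varphi_i$ that agrees with it near $r_0$ and is eventually equal to $\delta L_i$. The curvature there is $-\varphi_i''/\varphi_i\leq0$. Truncate the ends and multiply all lengths by $1/\delta$ to obtain $h$.

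Since $\sum_i p_i=0$, there is a closed $1$-form $\alpha$ on $\Sigma$ equal to $p_i\,ds$ near $z_i$. Let $\theta\in\R/\Z$ be the fiber coordinate, and give the block the metric
\[
h+\kappa^{-1}(\alpha+\kappa\,d\theta)^2.
\]
The form $\alpha+\kappa\,d\theta$ is locally exact and nonzero on the fibers. So this metric is locally isometric to $(\Sigma,h)\times\R$, and is nonpositively curved. Near the $i$th boundary torus it equals
\[
dr^2+q_i(z_i,z_i)\,ds^2+2q_i(f,z_i)\,ds\,d\theta+q_i(f,f)\,d\theta^2.
\]
Isotope the gluing maps of $M$ to be linear in the coordinates $(s,\theta)$. They are then isometries, and the metrics on the blocks fit together smoothly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{npc}]
In the loop case, $f$ and $f'$ form a basis of $H_1(T;\R)$. Set $q(f,f)=q(f',f')=2$ and $q(f,f')=a-d$. This form is positive definite when $|a-d|<2$. Identity \eqref{identity} holds for any symmetric bilinear form, and gives $q(f,z)+q(f',z')=0$. In the edge case, $a=d=0$ forces $f'=\pm z$ and $z'=\pm f$, and we declare $f,z$ orthonormal. In both cases Lemma~\ref{leeb} applies.
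\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Assume that no JSJ torus carries a nontrivial virtually unipotent element. Given a JSJ torus $T$, Lemma~\ref{pairing} provides a pairing that is not identically zero on $\pi_1(T)$. It induces a positive semidefinite form on $H_1(T;\R)=\R^2$ with rational coefficients. If this form is degenerate, its null line contains a nontrivial $y\in\pi_1(T)$, and adding a pairing with $\ip{y}{y}>0$ makes it positive definite.

Summing over all $T$, we obtain a finite sum of pairings that induces an inner product on every $H_1(T;\R)$. Properties \ref{hom}--\ref{sym} of Lemma~\ref{pairing} pass to sums. By \ref{conj}, these inner products do not depend on paths to the basepoint. In each block we have $q_i(f,f)=\ip{f}{f}$ for all $i$. The homomorphism $\ip{f}{\cdot\,}$ is defined on the whole fundamental group of the block, and $\sum_i z_i$ is null-homologous there, so $\sum_i q_i(f,z_i)=0$. By Lemma~\ref{leeb}, $M$ is NPC.
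\end{proof}

\end{document}
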